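\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.6in,9.3in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimal periods of billiard trajectories in higher dimensions:\\ A variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a strictly convex planar billiard, every integer $n\ge2$ is the minimal period of a closed trajectory. In higher dimensions the known counts of $n$-periodic trajectories include repetitions of shorter ones, so for composite $n$ they do not produce a trajectory of minimal period $n$. We prove that every odd $n\ge3$ is a minimal period in every smooth strictly convex body, in any dimension. In dimension three we show that all but finitely many even integers are minimal periods as well. The same holds in any dimension if the endpoints of the diameters form a set of two-dimensional measure zero. No symmetry or nondegeneracy is assumed.
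\end{abstract}

\section{Introduction}\label{s:intro}

Consider the billiard in a convex body $K\subset\R^d$ whose boundary $S$ is smooth and contains no line segment. An $n$-periodic trajectory is a cyclic sequence $(x_i)_{i\in\Z/n}$ of points of $S$, with $x_i\ne x_{i+1}$, that is a critical point of the length
\[
 L(x)=\sum_i|x_{i+1}-x_i|.
\]
It has \emph{minimal period} $n$ if it is not a shorter trajectory traversed several times. We ask which integers occur as minimal periods.

For $d=2$ all $n\ge2$ occur. Birkhoff \cite{Bir} maximized $L$ among inscribed polygons that wind a given number of times around the table, and a polygon that winds once cannot be an iterate. For $d\ge3$ the space of inscribed polygons is connected, and there is no rotation number to separate new trajectories from old ones.

Work in higher dimensions has therefore concentrated on counting critical points of $L$. The case $n=2$ goes back to Kuiper \cite{Kui}, and $d=3$ was taken up by Babenko \cite{Bab}. Farber and Tabachnikov \cite{FT,FT3} derived lower bounds for odd $n$ from the cohomology of cyclic configuration spaces, and Karasev \cite{Kar} strengthened these for prime $n$. When $n$ is composite the bounds count iterates too. As is pointed out in \cite{FT}, the $9$-periodic trajectories found in this way might be triangles traversed three times; see also the discussion of Problem~1.1 in \cite{BHTZ}. Mazzucchelli \cite{Maz} addressed this difficulty by developing an iteration theory for billiards, from which he obtained a multiplicity theorem for non-iterated trajectories. To our knowledge, however, the existence of a trajectory with a prescribed composite minimal period has remained open.

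In this paper we solve the problem for all odd $n$ in every dimension, and for all large $n$ in dimension three. We do not solve it completely. Finitely many even periods are left undecided for each body, and for $d\ge4$ our result on even periods excludes bodies with very many diameters.

The odd case is short. The edges of an iterate can be rearranged into a zigzag of the same length that violates the reflection law, so a longest polygon is never an iterate. For even $n$ this says nothing, since the longest polygon runs back and forth along a diameter. We then look for trajectories that follow diameters for most of the time, but exchange the two ends of the diameter on the way. If an exchange can be made with arbitrarily little loss of length, a winding number becomes available and replaces Birkhoff's rotation number. If it cannot, we work with trajectories that are symmetric under time reversal. The main point is then that an iterate, however degenerate, cannot be the mountain pass between the two orientations of a diameter.

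Several of these ideas have classical counterparts. Ekeland and Hofer \cite{EH} excluded iterates for convex Hamiltonian systems by studying the connectivity of sublevel sets near a mountain pass. Long \cite{Lon} used solutions that are even in time to bound minimal periods in second order systems. Our cost of an exchange is modeled on Mather's pseudometric \cite{Mat}, and we control it with a lemma of Ferry \cite{Fer}, as Fathi, Figalli and Rifford \cite{FFR} did for Lagrangian systems.

\medskip
{\bf Notation:} Throughout, $d\ge3$. We write $D$ for the diameter of $K$, $w$ for its minimal width, $\nu$ for the outer unit normal, and $\cH^2$ for two-dimensional Hausdorff measure. We fix $C_0$ such that
\begin{equation}\label{C0}
 |\langle b-a,\nu(a)\rangle|\le C_0|b-a|^2,\qquad a,b\in S.
\end{equation}
By strict convexity, every chord is transverse to $S$ at both ends. A \emph{path} with $k$ edges is a point $(x_0,\dots,x_k)$ of $S^{k+1}$, a \emph{polygon} with $n$ edges is a point of $S^{\Z/n}$, and a \emph{chain} is either of these. Edges of length zero are allowed, and $L$ is always the sum of the edge lengths. A chain is \emph{stationary} if it has no zero edge and is a critical point of $L$, with all vertices free to move on $S$. Thus stationary polygons are periodic trajectories. We denote by $y^p$ the polygon $y$ traversed $p$ times.

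\subsection{Main results and plan of the paper}

Let $\cA\subset S$ be the compact set of endpoints of chords of length $D$. Such a chord is normal to $S$ at both ends, so each $a\in\cA$ has exactly one partner, $a^*=a-D\nu(a)$. The map $a\mapsto a^*$ is a continuous involution of $\cA$, and $\nu(a^*)=-\nu(a)$. For even periods we use the following assumption.

\begin{hypothesis}\label{hyp}
Either $d=3$, or $\cH^2(\cA)=0$.
\end{hypothesis}

In dimension three this is no restriction on $K$. In higher dimensions it holds, for instance, if $\cA$ is contained in countably many smooth curves.

\begin{theorem}\label{th:main}
Let $K\subset\R^d$ be a smooth strictly convex body.
\begin{itemize}
\item[(i)] Every odd $n\ge3$ is the minimal period of a billiard trajectory.
\item[(ii)] Under Hypothesis~\ref{hyp}, there is $n_0$ such that every $n\ge n_0$ is a minimal period.
\item[(iii)] If $d=3$ and $\pi D<2\sqrt{8/3}\,w$, then every $n\ge2$ is a minimal period. This applies in particular to bodies of constant width.
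\end{itemize}
\end{theorem}

\begin{remark}
The number $n_0$ depends on $K$, and our proof gives no bound for it. We know of no body in which some even period is missing.
\end{remark}

To describe the proof of (ii), set $h(a,b)=D-|a-b|\ge0$ and define the \emph{excess} of a chain by
\[
 E(x)=\sum_i h(x_i,x_{i+1}).
\]
For a fixed number of edges, $E$ and $-L$ differ by a constant. For $a,b\in\cA$, let $\delta(a,b)$ be the infimum of $E$ over all paths from $a$ to $b$ with an \emph{even} number of edges. Reversing and concatenating paths shows that $\delta$ is a pseudometric. Adding a diameter at each end shows that $\delta(a^*,b^*)=\delta(a,b)$. Since $|b-a^*|\ge\langle b-a^*,\nu(a)\rangle=D+\langle b-a,\nu(a)\rangle$, the path $(a,a^*,b)$ gives
\begin{equation}\label{quad}
 \delta(a,b)\le C_0|a-b|^2.
\end{equation}
The cost of exchanging the ends of a diameter is
\[
 e=\inf_{a\in\cA}\delta(a,a^*).
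\]

\begin{definition}\label{def:sep}
We say that $\cA$ is \emph{separated} if it is a disjoint union $\cA_+\cup\cA_-$, with $\cA_-=\cA_+^*$, such that
\[
 g:=\inf\{\delta(a,b): a\in\cA_+,\ b\in\cA_-\}>0.
\]
\end{definition}

Section~\ref{s:length} describes $L$ near a nonstationary chain and proves (i). In Section~\ref{s:fold} we obtain all large even periods when $\cA$ is separated. In Section~\ref{s:wind} we obtain them when $e=0$ and $\cA$ admits an odd map to the circle. Section~\ref{s:width} proves (iii). In Section~\ref{s:end} we check that these three cases cover every body satisfying Hypothesis~\ref{hyp}.

\section{The length functional: Local structure and odd periods}\label{s:length}

Near each $a\in S$ we use orthogonal projection to $T_aS$ as a chart. A chain close to $x$ is then described by a vector $v=(v_i)$ with $v_i\in T_{x_i}S$, and equal vertices of $x$ carry the same chart.

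\subsection{No bottlenecks at nonstationary chains}

The length is not differentiable where an edge vanishes. The next lemma shows that, for our purposes, such points behave like regular points. It uses $d\ge3$.

\begin{lemma}\label{lem:reg}
Let $x$ be a nonstationary chain with $L(x)>0$. Then $x$ is not a local maximum of $L$. Moreover, $x$ has a neighborhood $N$ such that $N\cap\{L>L(x)\}$ lies in a single connected component of $\{L>L(x)\}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices with $x_i=x_{i+1}$. In our charts
\[
 L(v)=L(x)+\Lambda(v)+R(v),\qquad \Lambda(v)=\ell(v)+\sum_{i\in I}|v_{i+1}-v_i|,
\]
where $\ell$ is the differential of the total length of the nonzero edges. The remainder satisfies $R(0)=0$ and has Lipschitz constant $O(\rho)$ on $\{|v|\le\rho\}$. For nonzero edges this is Taylor's formula. For $i\in I$ it follows by differentiation, because the normal component of the edge is $O(\rho|v_{i+1}-v_i|)$.

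Write $\Lambda(v)=\max_{\xi\in\Xi}\langle\xi,v\rangle$, where $\Xi$ is the compact set of linear forms
\[
 v\mapsto\ell(v)+\sum_{i\in I}\langle\omega_i,v_{i+1}-v_i\rangle,\qquad \omega_i\in T_{x_i}S,\quad|\omega_i|=1.
\]
We claim that $0\notin\Xi$. If $I$ is empty, this holds because $x$ is not critical. Otherwise some vertex lies between a zero edge and a nonzero edge. The component of $\xi$ at that vertex is a unit tangent vector plus the tangential part of a unit transverse vector, and so is nonzero.

Let $\kappa=\min_\Xi|\xi|>0$. Given $v$, choose $\xi\in\Xi$ with $\Lambda(v)=\langle\xi,v\rangle$ and put $\hat\xi=\xi/|\xi|$. Then $\Lambda(v+t\hat\xi)\ge\Lambda(v)+\kappa t$. Hence, for all small $\rho$,
\begin{equation}\label{ascent}
 L(v+t\hat\xi)\ge L(v)+\tfrac12\kappa t,\qquad |v|\le\rho,\quad 0\le t\le\rho.
\end{equation}
Taking $v=0$ proves the first assertion.

Next we show that $\{\Lambda>0\}$ is connected. Its complement $C$ is a closed convex cone. If $C$ is not a linear subspace, pick $z\in C$ with $-z\notin C$; the segment from any point outside $C$ to $-z$ then avoids $C$. If $C$ is a subspace, then $I$ is nonempty, since otherwise $C$ would be a half-space. For $v\in C$ we have $\Lambda(v)+\Lambda(-v)\le0$, which forces $v_i=v_{i+1}$ for $i\in I$. So $C$ has codimension at least $d-1\ge2$, and its complement is again connected.

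The vectors $\hat\xi$, $\xi\in\Xi$, form a compact subset of the open connected set $\{\Lambda>0\}$. They therefore lie in a compact connected subset $B$ of it. Fix $\rho$ so small that \eqref{ascent} holds and $L>L(x)$ on $\rho B$. If $L(v)>L(x)$ and $|v|$ is small enough, then $L>L(x)$ on the segment from $v$ to $v+\rho\hat\xi$, and also on the segment from there to $\rho\hat\xi$. Thus $v$ lies in the component that contains $\rho B$.
\end{proof}

\subsection{Odd periods}

Let $p\ge3$ be odd. For a polygon $y$, let $Z_py$ be the polygon obtained by replacing each edge $(a,b)$ with the zigzag $(a,b,a,b,\dots,a,b)$ of $p$ edges. It has the same number of edges and the same length as $y^p$.

\begin{lemma}\label{lem:zig}
If $Z_py$ is stationary, then $y_{i+1}=y_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
The reflection law at the two middle vertices of $(a,b,a,b)$ says that the chord $[a,b]$ is normal to $S$ at both ends. So both $y_{i-1}$ and $y_{i+1}$ equal the second point at which the normal line through $y_i$ meets $S$.
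\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $x$ maximize $L$ on $S^{\Z/n}$. It is stationary by Lemma~\ref{lem:reg}. Suppose that $x=y^p$ with $p>1$. Then $p$ is odd and $Z_py$ is another maximizer, hence stationary. By Lemma~\ref{lem:zig}, the sequence $y$ has period $2$. It also has the odd period $n/p$, so it is constant. This contradicts $L(x)>0$.
\end{proof}

\section{Even periods via folded paths}\label{s:fold}

We now treat the case in which an exchange of ends has a definite cost.

\begin{theorem}\label{th:fold}
If $\cA$ is separated, then every sufficiently large even integer is a minimal period.
\end{theorem}

A stationary path $x\in S^{k+1}$ is normal to $S$ at both ends. Setting $x_{-i}=x_i$ therefore extends it to a $2k$-periodic trajectory. To recognize iterates among these trajectories, suppose that $k=jq$ with $j\ge2$, and define the \emph{folded path} of $y\in S^{q+1}$ by
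\[
 F_jy=(y_0,y_1,\dots,y_q,y_{q-1},\dots,y_0,y_1,\dots)\in S^{k+1}.
\]
It runs through $y$ a total of $j$ times, in alternating directions, so $E(F_jy)=jE(y)$. Let $Y_k$ be the compact set of all folded paths with $k$ edges. For $k\ge2$ it contains the paths $(a,a^*,a,\dots)$, $a\in\cA$, which are exactly the paths of excess zero.

\begin{lemma}\label{lem:prim}
A stationary path $x\in S^{k+1}\setminus Y_k$ extends to a trajectory of minimal period $2k$.
\end{lemma}

\begin{proof}
Suppose the extension has a period $r$ that is a proper divisor of $2k$. If $r$ is odd, then $x_{(r+1)/2}=x_{(1-r)/2}=x_{(r-1)/2}$, which gives a zero edge. If $r=2q$, then $x_{q+i}=x_{q-i}$ for all $i$, and $x=F_{k/q}(x_0,\dots,x_q)\in Y_k$.
\end{proof}

The proof of Theorem~\ref{th:fold} has three steps. We assign a sign to each folded path of small excess. We then show that the two signs cannot be joined within a sublevel set unless there is a stationary path outside $Y_k$. Finally, we use one missing period to join the two signs for another.

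\subsection{The sign of a folded path}

By \eqref{quad}, the sets $\cA_+$ and $\cA_-$ are at positive Euclidean distance. Fix $\varepsilon>0$ smaller than half this distance and smaller than $g/8$, and put
\[
 c=\tfrac32\,g.
\]
Call a vertex $x_i$ of a path \emph{good} if $\dist(x_i,\cA)<\varepsilon$. Its \emph{phase} is $(-1)^i$ if it is near $\cA_+$, and $-(-1)^i$ if it is near $\cA_-$. By compactness there is $\eta\in(0,D]$ such that $h(a,b)\ge\eta$ whenever $\dist(a,\cA)\ge\varepsilon$. For the rest of this section we assume that
\begin{equation}\label{klarge}
 k\ge2,\qquad k\eta>c.
\end{equation}
Then every path with $k$ edges and $E\le c$ has positive length and has a good vertex.

\begin{lemma}\label{lem:sign}
If $x\in Y_k$ and $E(x)\le c$, then all good vertices of $x$ have the same phase $s(x)$. The function $s\colon Y_k\cap\{E\le c\}\to\{\pm1\}$ is continuous.
\end{lemma}

\begin{proof}
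Write $x=F_jy$, so that $E(y)\le c/2$. Folding preserves the parity of indices, so it is enough to consider $y$. Suppose that two good vertices $y_i$ and $y_l$ have opposite phases. Take the part of $y$ between them and move its endpoints to nearest points of $\cA$. This changes its excess by less than $2\varepsilon$. If $l-i$ is odd, append a diameter. The result has an even number of edges and joins $\cA_+$ to $\cA_-$. Hence $E(y)\ge g-2\varepsilon>c/2$, a contradiction. Continuity holds because a good vertex stays good, with the same phase, under small perturbations.
\end{proof}

\subsection{No change of sign at a folded path}

The following lemma is the main local step. It allows $x$ to be a degenerate or nonisolated critical point.

\begin{lemma}\label{lem:local}
Let $x\in Y_k$ with $E(x)\le c$. Every path close enough to $x$ that has smaller excess can be joined, inside $\{E<E(x)\}$, to a path $x'\in Y_k$ with $s(x')=s(x)$.
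\end{lemma}

\begin{proof}
Write $x=F_jy$, with $y\in S^{q+1}$.

Suppose first that $y$ is not stationary. Then neither is $x$. By Lemma~\ref{lem:reg} there are paths $y'$ arbitrarily close to $y$ with $E(y')<E(y)$. The same lemma, applied to $x$, shows that we may take $x'=F_jy'$.

Now let $y$ be stationary, and let $Q$ be the Hessian of $E$ at $y$. In our charts $F_j$ is linear. Cut a path $v$ near $x$ into $j$ pieces of $q$ edges each, and reverse the even-numbered pieces. This gives linear maps $\pi_1,\dots,\pi_j$ with
\begin{equation}\label{pieces}
 E(v)=\sum_{m=1}^jE(\pi_mv),\qquad \pi_mF_j=\mathrm{id}.
\end{equation}
Consecutive pieces have either the same first entry or the same last entry. By \eqref{pieces}, $x$ is stationary and its Hessian is $\sum_mQ(\pi_mv)$. There are two cases.

\emph{Case 1: $Q$ takes a negative value.} Choose $z$ with $Q(z)<0$ and put $W=F_jz$. Near $x$, the function $E$ is strictly concave on lines parallel to $W$. For small $\rho>0$ the folded paths $\pm\rho W$ have sign $s(x)$ and excess less than $E(x)$. Let $v$ be small with $E(v)<E(x)$. By concavity, $E$ does not increase along at least one of the two segments from $v$ to $v\pm\rho W$. Follow that segment, and then the segment to $\pm\rho W$. The latter lies in $\{E<E(x)\}$ if $v$ is small enough.

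\emph{Case 2: $Q\ge0$.} We first observe that
\begin{equation}\label{jacobi}
 z\in\ker Q\ \text{ and }\ (z_0=0\text{ or }z_q=0)\quad\Longrightarrow\quad z=0.
\end{equation}
Indeed, the matrix of $Q$ is block tridiagonal. The block coupling $z_i$ and $z_{i+1}$ is the bilinear form
\[
 \frac{\langle P_iz_i,P_iz_{i+1}\rangle}{|y_{i+1}-y_i|},
\]
where $P_i$ is the orthogonal projection onto $(y_{i+1}-y_i)^\perp$. This form is nondegenerate because the chord is transverse to $S$ at both ends. The equations for the kernel thus determine $z_1,z_2,\dots$ successively from $z_0$, and similarly from the other end. This proves \eqref{jacobi}.

Define a projection onto the folded paths by
\[
 \Pi v=F_j\bar v,\qquad \bar v=\frac1j\sum_{m=1}^j\pi_mv.
\]
We claim that the Hessian at $x$ is positive definite on $\ker\Pi$. If $\sum_mQ(\pi_mv)=0$, then every piece lies in $\ker Q$. Applying \eqref{jacobi} to differences of consecutive pieces shows that all pieces are equal. If in addition $\bar v=0$, they all vanish, which proves the claim.

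For small $v$, the function $f(t)=E(\Pi v+t(v-\Pi v))$ is therefore convex on $[0,1]$. By \eqref{pieces},
\[
 f'(0)=\sum_{m=1}^j dE(\bar v)(\pi_mv-\bar v)=0.
\]
So $f$ is nondecreasing, and the segment from $v$ to $x'=\Pi v$ has the required properties.
\end{proof}

\begin{proposition}\label{pp:sep}
Assume \eqref{klarge}, and suppose that $2k$ is not a minimal period. Then $s$ extends to a continuous map from $\{E\le c\}\subset S^{k+1}$ to $\{\pm1\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:prim}, every stationary path lies in $Y_k$. Let $\cT$ be the set of $t\in[0,c]$ for which the restriction of $s$ to $Y_k\cap\{E\le t\}$ extends continuously to $\{E\le t\}$.

The set $\cT$ is an initial segment of $[0,c]$, and it is relatively open. To see the latter, let $t\in\cT$. The extension and $s$ together split $\{E\le t\}\cup(Y_k\cap\{E\le c\})$ into two disjoint compact sets. Disjoint open neighborhoods of these sets cover $\{E\le t'\}$ for some $t'>t$.

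It remains to prove that $t\in\cT$ whenever $t\le c$ and $[0,t)\subset\cT$. Each component of $\{E<t\}$ contains a local minimum of $E$. By Lemma~\ref{lem:reg} this minimum is stationary, so it lies in $Y_k$. Any two points of $Y_k$ in the same component are joined by a curve in $\{E\le t'\}$ for some $t'<t$, and so have the same sign. Thus $s$ extends uniquely to a locally constant function on $\{E<t\}$.

Now let $E(x)=t$. If $x\notin Y_k$, Lemma~\ref{lem:reg} gives an open neighborhood $N$, disjoint from $Y_k$, such that $s$ is constant on the nonempty set $N\cap\{E<t\}$. We define $s(x)$ to be this constant. If $x\in Y_k$, Lemmas~\ref{lem:sign} and~\ref{lem:local} give an open neighborhood $N$ such that $s=s(x)$ on $N\cap\{E<t\}$ and on $N\cap Y_k\cap\{E\le t\}$. In both cases, every point of $N\cap\{E=t\}$ outside $Y_k$ takes its sign from points of $N\cap\{E<t\}$. Hence $s=s(x)$ on all of $N\cap\{E\le t\}$, and $t\in\cT$.
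\end{proof}

\subsection{Joining the two signs}

\begin{proof}[Proof of Theorem~\ref{th:fold}]
Call $k$ \emph{exceptional} if it satisfies \eqref{klarge} and $2k$ is not a minimal period. Suppose that infinitely many integers are exceptional, and fix one of them, $k_0$. Paths in $S^{k_0+1}$ of small excess are close to paths of excess zero. So there is $\tau\in(0,\eta)$ with the following property: any such path with $E<\tau$ can be joined, inside $\{E<c\}$, to a path of excess zero whose initial vertex has the same phase.

Since $g<c$, there is a path from some $a\in\cA_+$ to some $b\in\cA_-$ with an even number of edges and with excess less than $c$. Let $k$ be a very large exceptional integer. Precede this path by an even number of edges $(a,a^*,\dots,a)$ and follow it by edges $(b,b^*,\dots)$, so that the result $x$ has $k$ edges and each added part has at least $k/3$. Then $E(x)<c$. The vertices of the first added part have phase $+1$, and those of the second have phase $-1$.

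The component of $\{E<c\}$ that contains $x$ also contains a local minimum $x'$. As $k$ is exceptional, $x'\in Y_k$. So all good vertices of $x'$ have one phase, $s_1$.

Consider the added part on which $x$ has phase $-s_1$. For large $k$ it contains more than $c/\tau$ windows of $k_0$ consecutive edges, which start at even indices and have no edge in common. On one of these windows, $x'$ has excess less than $\tau$. Take a curve from $x$ to $x'$ in $\{E<c\}$, and restrict each of its paths to this window. Restriction does not increase the excess. We obtain a curve in $\{E<c\}\subset S^{k_0+1}$ that starts at a path of excess zero and sign $-s_1$. By the choice of $\tau$, it can be continued to a path of excess zero and sign $s_1$. This contradicts Proposition~\ref{pp:sep} for $k_0$.
\end{proof}

\section{Even periods via winding numbers}\label{s:wind}

We next consider the case in which an exchange of ends can be made arbitrarily cheaply. We regard $S^1$ as the unit circle in $\mathbb C$.

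\begin{theorem}\label{th:wind}
Suppose that $e=0$, and that there is a continuous map $\varphi\colon\cA\to S^1$ with $\varphi(a^*)=-\varphi(a)$. Then every sufficiently large even integer is a minimal period.
\end{theorem}

\begin{proof}
Extend $\varphi$ continuously to a neighborhood of $\cA$ in $S$. Choose $\beta\in(0,D)$ so small that $h(a,b)<\beta$ implies that $a$ and $b$ lie in this neighborhood and $|\varphi(a)+\varphi(b)|<1$. For such pairs, let $\theta(a,b)$ be the principal argument of $-\varphi(b)/\varphi(a)$. Then $\theta$ is continuous and $\theta(b,a)=-\theta(a,b)$. For a polygon $x$ with $n$ edges and $E(x)<\beta$, put
\[
 W(x)=\frac1\pi\sum_i\theta(x_i,x_{i+1}).
\]
Since $\exp(\pi iW(x))=(-1)^n$, the function $W$ is integer valued and locally constant, and
\begin{equation}\label{parity}
 W(x)\equiv n\pmod 2.
\end{equation}
Wherever both sides are defined, we also have $W(y^p)=pW(y)$ and $W(Z_py)=W(y)$.

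Because $e=0$, there is a path from some $a\in\cA$ to $a^*$ with an even number of edges and excess less than $\beta/4$. Closing it with the edge $(a^*,a)$ gives a polygon $\gamma$ with an odd number $r$ of edges. By \eqref{parity}, $W(\gamma)$ is odd.

Let $n\ge4r$ be even. Define $\cC$ to be the set of polygons with $n$ edges and $E<\beta$ such that
\[
 W\equiv2\pmod4\quad\text{if }n\equiv0\pmod4,\qquad
 W\equiv4\pmod8\quad\text{if }n\equiv2\pmod4.
\]
This set is nonempty: take $\gamma^2$ or $\gamma^4$, respectively, and insert copies of $(a,a^*,a)$, which change neither $E$ nor $W$. Since $\cC$ is open and closed in $\{E<\beta\}$, the excess attains its minimum on $\cC$. Every minimizer is stationary, by Lemma~\ref{lem:reg}.

Let $x$ be a minimizer, and suppose that $x=y^p$ for a prime $p$. If $p=2$, then $W(y)=W(x)/2$ and $n/2$ have opposite parities, contrary to \eqref{parity}. If $p$ is odd, then $W(Z_py)=W(x)/p$ satisfies the same congruence as $W(x)$. So $Z_py$ is also a minimizer in $\cC$. Lemma~\ref{lem:zig} now shows that $y$ runs back and forth along one chord. This gives $W(x)=0$, again a contradiction. Hence $x$ has minimal period $n$.
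\end{proof}

\section{All periods for bodies of nearly constant width}\label{s:width}

In this section $d=3$. If $K$ has constant width then $\cA=S$, and neither of the last two theorems applies. Instead we find a trajectory that is too short to be an iterate. Part (iii) of Theorem~\ref{th:main} rests on two estimates. The first combines the description of billiard length by support functions (compare \cite{AO}) with the usual proof of Jung's inequality.

\begin{lemma}\label{lem:short}
Every periodic trajectory has length at least $\sqrt{8/3}\,w$.
\end{lemma}

\begin{proof}
Let $u_i$ be the unit vector along $y_{i+1}-y_i$, and let $H$ be the support function of $K$. By the reflection law, $u_{i-1}-u_i$ is a positive multiple of $\nu(y_i)$. Since $H$ is subadditive, for any indices $l$ and $m$ we have
\[
 L(y)=\sum_i\langle y_i,u_{i-1}-u_i\rangle=\sum_iH(u_{i-1}-u_i)
 \ge H(u_l-u_m)+H(u_m-u_l)\ge w|u_l-u_m|.
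\]
The polygon is closed, so $0$ lies in the convex hull of the $u_i$. By Carath\'eodory's theorem, $0=\sum t_iu_i$ for convex weights $t_i$ of which at most four are nonzero. Then
\[
 2=\sum_{l,m}t_lt_m|u_l-u_m|^2\le\Big(1-\sum_it_i^2\Big)\max_{l,m}|u_l-u_m|^2\le\frac34\max_{l,m}|u_l-u_m|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exist}
For every $n\ge4$ there is an $n$-periodic trajectory, possibly iterated, of length at most $\pi D$.
\end{lemma}

\begin{proof}
Let $G$ be the manifold of polygons with $n$ edges, none of them zero. Let $\cP\subset G$ consist of the polygons whose vertices are distinct and lie in cyclic order on a plane section of $S$. By Cauchy's formula for the perimeter, $L\le\pi D$ on $\cP$.

The set $\cP$ is closed in $G$. Indeed, if polygons in $\cP$ converge in $G$, any limit of their planes contains two distinct points of $S$, and so is transverse to $S$. The limiting vertices go once around the limiting section, and they are all distinct because consecutive ones are.

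We next find a torus that meets $\cP$ exactly once. On the open set $G'\supset\cP$ where $x_i\ne x_0$ for all $i\ne0$, put
\[
 z_i=\nu(x_0)+\frac{x_i-x_0}{\langle x_0-x_i,\nu(x_0)\rangle}\in T_{x_0}S,\qquad 1\le i\le n-1.
\]
This central projection maps $S\setminus\{x_0\}$ diffeomorphically onto the oriented plane $T_{x_0}S$, and it takes plane sections through $x_0$ to lines. The turning angles of the broken line $z_1,\dots,z_{n-1}$ define a submersion $\Theta\colon G'\to(\R/2\pi\Z)^{n-3}$ with $\cP=\Theta^{-1}(0)$. So $\cP$ is a submanifold of codimension $n-3$. Fix $x_0$, $z_1$ and $z_2$, and require $|z_{i+1}-z_i|=1$ for $2\le i\le n-2$. This defines a torus $M\subset G'$ on which $\Theta$ is a diffeomorphism. Thus $M$ meets $\cP$ transversely in a single point. By homotopy invariance of the intersection number modulo $2$, every deformation of $M$ in $G$ meets $\cP$.

We deform $M$ by the gradient flow $\Phi_t$ of $L$. Here $\dot x_i$ is the tangential part of $u_{i-1}-u_i$, where $u_i$ is the direction of the edge $x_{i+1}-x_i$. Let $r_i$ be the length of that edge. By \eqref{C0}, the normal components of $u_i$ at $x_i$ and $x_{i+1}$ are at most $C_0r_i$ in size. Therefore
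\[
 \dot r_i\ge\big(1-\langle u_i,u_{i+1}\rangle\big)+\big(1-\langle u_i,u_{i-1}\rangle\big)-4C_0r_i\ge-4C_0r_i,
\]
and the flow stays in $G$ for all $t\ge0$.

The compact sets $\{x\in M:L(\Phi_tx)\le\pi D\}$ are nonempty and decrease with $t$. Let $x$ lie in all of them. Along some sequence of times, $\nabla L(\Phi_tx)\to0$ and $\Phi_tx$ converges to a polygon $y$ with $0<L(y)\le\pi D$. If $y$ had a zero edge, one of its vertices would lie between a zero edge and a nonzero edge. Along the sequence, the tangential part of the first edge direction would have norm tending to $1$, and that of the second would have norm tending to a limit less than $1$. This contradicts $\nabla L\to0$. So $y$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
A diameter has minimal period $2$, and $n=3$ is covered by part (i). For $n\ge4$, take the trajectory given by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:short}, every iterate has length at least $2\sqrt{8/3}\,w>\pi D$, so this trajectory has minimal period $n$. A body of constant width has $w=D$, and $2\sqrt{8/3}>3.26>\pi$.
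\end{proof}

\section{Existence of all large periods}\label{s:end}

It remains to show that one of the preceding results always applies. We use the following form of Ferry's lemma \cite{Fer,FFR}, and include its proof.

\begin{lemma}\label{lem:ferry}
Assume Hypothesis~\ref{hyp}. If $f\colon\cA\to\R$ satisfies $|f(a)-f(b)|\le C|a-b|^2$, then $f(\cA)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
A set of diameter $r$ has image of diameter at most $Cr^2$. So $f$ maps $\cH^2$-null sets to null sets, which settles the case $\cH^2(\cA)=0$.

If $d=3$, we may use charts to replace $\cA$ by a compact set $A\subset\R^2$. Fix an integer $m\ge1$, and let $a\in A$ be a point of Lebesgue density. For small $r$, every point of the disc $B(a,r)$ is within $r/m$ of $A$. Hence each $b\in A\cap B(a,r)$ can be reached from $a$ by $m$ steps in $A$, each of length at most $3r/m$. This gives $|f(b)-f(a)|\le9Cr^2/m$. By Vitali's theorem, almost all of $A$ is covered by disjoint discs of this kind with $r\le1$. The sum of their areas is bounded independently of $m$. Thus $f(A)$ has measure $O(1/m)$ for every $m$.
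\end{proof}

\begin{proposition}\label{pp:gap}
Assume Hypothesis~\ref{hyp}. If $e>0$, then $\cA$ is separated.
\end{proposition}

\begin{proof}
Call a subset of $\cA$ \emph{isolated} if it is at positive $\delta$-distance from its complement. Isolated sets are preserved by complements, finite unions and the involution $*$.

Let $a\in\cA$. By \eqref{quad} and Lemma~\ref{lem:ferry}, the range of $\delta(a,\cdot)$ is a compact null set. Choose $\rho\in(0,e/2)$ outside this range. The set $B=\{b:\delta(a,b)<\rho\}$ is then an isolated open neighborhood of $a$ in $\cA$. Its $\delta$-diameter is less than $e$, so $B\cap B^*=\varnothing$. Cover $\cA$ by finitely many such sets $B_1,\dots,B_m$, and put
\[
 \cA_+=\bigcup_{i=1}^m\Big(B_i\setminus\bigcup_{l<i}(B_l\cup B_l^*)\Big).
\]
This set is isolated and contains exactly one point of each pair $\{b,b^*\}$.
\end{proof}

We can now finish the proof of the main theorem.

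\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
By part (i), only even periods need to be considered. If $e>0$, the result follows from Proposition~\ref{pp:gap} and Theorem~\ref{th:fold}. If $d=3$ and $\cA=S$, then $K$ has constant width $D$ and part (iii) applies.

In the remaining case $e=0$, and $\nu(\cA)$ is a compact, centrally symmetric, proper subset of the unit sphere in $\R^d$. Choose a line through the origin that misses it, project along this line, and normalize. This is an odd Lipschitz map from $\nu(\cA)$ to the unit sphere in $\R^{d-1}$. If $d>3$, its image is still $\cH^2$-null, so we may repeat the construction until we reach $S^1$. Composing with $\nu$ gives the map $\varphi$ required in Theorem~\ref{th:wind}.
\end{proof}

\begin{remark}
Theorems~\ref{th:fold} and~\ref{th:wind} hold in every dimension without Hypothesis~\ref{hyp}. The simplest bodies for which our arguments give no even period beyond $2$ are those of constant width in $\R^d$ with $d\ge4$.
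\end{remark}

\end{document}
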